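\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\F{\mathbb{F}}
\def\FF{\mathbf{F}}
\def\HH{\mathbb{H}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\Ql{\overline{\mathbb{Q}}_l}
\def\mov{\mathrm{mov}}
\def\fix{\mathrm{fix}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pol}{pol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The threshold $2g/3$ for effective divisors]
{The threshold $2g/3$ for effective divisors in algebraic function fields
over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a function field of genus $g\geq 2$ over $\F_q$, where the
characteristic exceeds $2g-2$ and $q$ is large in terms of $g$. We prove that
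every divisor class of degree zero is the difference of two rational effective
divisors of degree at most $\lfloor 2g/3\rfloor+3$. This is optimal up to the
additive constant: hyperelliptic fields require degree $\lceil 2g/3\rceil$,
although $\lceil g/2\rceil$ suffices over the algebraic closure. Under the same
hypotheses we prove that the gonality over $\F_q$ is at most
$\lfloor 2g/3\rfloor+3$. The curve is not assumed to be general.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF/\F_q$ be the function field of a smooth, projective, geometrically
irreducible curve $C$ of genus $g\geq 2$, and let $p$ be the characteristic.
We write $\LL(D)$ for the Riemann--Roch space of a divisor $D$ and $\ell(D)$
for its dimension. The divisor has \emph{dimension zero} if $\ell(D)=0$.
Ballet, Ritzenthaler and Rolland \cite{brr}, continuing \cite{balb}, showed that
for large $q$ most rational divisors of degree less than $g$ have dimension
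zero. They also pointed out how little of the theory of special divisors is
available once the divisors have to be defined over $\F_q$.

Two invariants measure what remains of the classical existence theorems over
$\F_q$. The first is the \emph{gonality} $\gon(\FF)$, the least degree of a
rational divisor $B$ with $\ell(B)\geq 2$. The second is
\[
\delta(\FF)=\max_{\deg G=0}\ \min\{\deg B \mid B\geq 0,\ \ell(G+B)>0\},
\]
where $G$ and $B$ are rational. It tells how much may have to be added to a
dimension zero divisor of degree zero before a section appears. Equivalently,
it is the least $n$ such that each rational point of the Jacobian is a
difference of two rational effective divisors of degree at most $n$.

Over an algebraically closed field the gonality is at most
$\lfloor (g+3)/2\rfloor$ \cite{klla}, and the analogue of $\delta$ equals
$\lceil g/2\rceil$ \cite[Ch.~V, Exercises D]{acgh}. Over $\F_q$, the
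Riemann--Roch theorem bounds both invariants by $g$ when there is a rational
place. Faber, Grantham and Howe \cite{fgh} proved that $\gon(\FF)\leq g$ for
all $q$ when $g\geq5$, and asked whether the value $g$ is always attained.
Taking $q$ large does not reduce these problems to the geometric ones. On a
special curve the relevant varieties can be reducible and of excess dimension,
and Frobenius can permute their strata without fixing any.

This article proves (Theorem \ref{main}) that if $p>2g-2$ and $q\geq q_0(g)$,
then \emph{every} function field of genus $g$ over $\F_q$ satisfies
\[
\delta(\FF)\leq \left\lfloor \frac{2g}{3}\right\rfloor+3
\qquad\text{and}\qquad
\gon(\FF)\leq \left\lfloor \frac{2g}{3}\right\rfloor+3 .
\]
In the other direction, every hyperelliptic field with $q^{g/3}\geq 2g+5$ has
$\delta(\FF)\geq\lceil 2g/3\rceil$ (Theorem \ref{hyper}). The largest value of
$\delta$ is thus determined to within $3$. In particular the geometric threshold
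$g/2$ is false over finite fields, however large, and the correct one is $2g/3$.
We do not know whether $2/3$ is also the best constant for the gonality, and
our upper bounds do not cover small fields or small characteristic.

The proof has two ingredients. The first is a criterion for the existence of a
geometrically irreducible subvariety (Proposition \ref{criterion}). It uses
only those eigenvalues of Frobenius that are algebraic units. These do not
detect base points, so the large components made of divisors with base points
can be ignored. The second is a dimension bound of Martens--Mumford type for
the remaining degenerate loci (Proposition \ref{dimension}). Its only
exceptions come from double and triple covers.

The paper is arranged as follows. Section \ref{prelim} fixes the notation and
collects some facts on divisors. Section \ref{exist} establishes the two
ingredients and the main theorem. Section \ref{covers} deals with double and
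triple covers, which completes the proof and gives the lower bound.
Section \ref{compare} relates the results and the methods to earlier work.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $K$ be an algebraic closure of $\F_q$ and $\sigma$ its Frobenius
automorphism. Divisors, functions and Riemann--Roch spaces are taken over $K$,
and are called \emph{rational} when $\sigma$ fixes them. We denote by $(z)$ the
divisor of a function $z$ and by $\kappa$ a canonical divisor. A divisor $D$ is
\emph{special} if $\ell(\kappa-D)>0$. For $\Delta=\sum n_PP$ we put
$\|\Delta\|=\sum|n_P|$. An effective divisor is written $D=D_\mov+D_\fix$, where
$D_\fix$ is the base divisor of the complete linear system $|D|$. The symmetric
power $C_n$ parametrizes the effective divisors of degree $n$. Varieties are
reduced but may be reducible. Subvarieties are non-empty and locally closed.

\subsection{Elementary results on divisors}
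We use the following known facts over $K$.

\begin{enumerate}
\item[(F1)] If $U$ and $V$ are non-zero spaces of global sections of two line
bundles on a curve, then $\dim UV\geq\dim U+\dim V-1$.

\item[(F2)] If $\ell(D)=r+1$, the tangent space at $[D]$ to the Brill--Noether
scheme $W^r_d$ is the annihilator of $\LL(D)\LL(\kappa-D)$. At a base point
free pencil containing $D$, the tangent space to the scheme $G^1_d$ of pencils
has dimension $2d-g-2+\ell(\kappa-2D)=\ell(2D)-3$, and $G^1_d$ is smooth there
if $2D$ is non-special. See \cite[Ch.~IV, \S4]{acgh}; the proofs hold in every
characteristic.

\item[(F3)] Suppose that $|A|$ is base point free, birational onto its image
and of dimension at least $2$, and that $\deg A<p$. The image is then
reflexive, and the monodromy group of a general member of $|A|$ is the full
symmetric group \cite{bahe,rath}. Hence, if a fixed linear system has rank $u$
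on a general member, any $u$ points of that member impose independent
conditions on it.

\item[(F4)] The field $K(C)$ has finitely many subfields of positive genus and
given index less than $p$ \cite{kani}.

\item[(F5)] If $K(C)$ is generated by two subfields of indices $k_1,k_2$ and
genera $g_1,g_2$, then $g\leq k_1g_1+k_2g_2+(k_1-1)(k_2-1)$
\cite[Ch.~III]{stic}.
\end{enumerate}

We identify the tangent line $T_PC$ with the space $\OO(P)|_P$ of simple polar
parts at $P$.

\begin{lemma}\label{tangent}
Assume $p>2g-2$. Let $Y\subset C_i\times C_j$ be an irreducible constructible
set of pairs $(A,F)$. Suppose that the class of $\Delta$ is constant on $Y$,
where either
\begin{enumerate}
\item[\rm(i)] $\Delta=A-F$, the general pair is disjoint and $i,j\leq 2g-2$; or
\item[\rm(ii)] $\Delta=2A+F$ and $2i+j\leq 2g-2$.
\end{enumerate}
Write $\Delta=\sum n_\nu P_\nu$ at a general point of $Y$. The functions with at
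most simple poles at the $P_\nu$, no other poles, and polar parts of the form
$(n_\nu\,dP_\nu(v))_\nu$ with $v$ tangent to $Y$, form a subspace
$S\subset\LL(A+F)$ of dimension $\dim Y+1$.
\end{lemma}

\begin{proof}
Since $i,j<p$, the points of the generic pair are separable over $K(Y)$. On a
variety \'etale over a smooth dense open part of $Y$, the points $P_\nu$ of the
support of $A+F$ therefore become morphisms to $C$, with pairwise distinct
values and constant multiplicities. This defines $dP_\nu(v)$. The map to
$C_i\times C_j$ is unramified and factors through $(P_\nu)_\nu$, so
$v\mapsto(dP_\nu(v))_\nu$ is injective. In both cases $0<|n_\nu|<p$.

The class of $\Delta$ being constant, we have
$\sum n_\nu\,\omega(dP_\nu(v))=0$ for each regular differential $\omega$. By
Serre duality, the $n_\nu\,dP_\nu(v)$ are the polar parts of a function, which
is unique up to an additive constant.
\end{proof}

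\begin{lemma}\label{invol}
Assume $p$ odd. Let $\pi:C\to C'$ be a double cover over $K$ whose involution
$\iota$ has $N$ fixed points. If $(w)=\Gamma+\pi^*\Gamma'$ with
$\|\Gamma\|<N$, then $w\in K(C')$.
\end{lemma}

\begin{proof}
Let $n_1$ be the number of fixed points in the support of $\Gamma$. The function
$u=w/\iota w$ has divisor $\Gamma-\iota\Gamma$, so it has at most
$\|\Gamma\|-n_1$ poles, counted with multiplicity. At the other $N-n_1$ fixed
points $w$ has even order, so $u$ takes the value $1$ there. Hence $u=1$.
\end{proof}

\section{On the existence of effective divisors of small degree}\label{exist}

In this section $C$ has a rational point $P_0$, and $\xi$ is a rational divisor
class of degree zero.

\subsection{Relation with the fibres of the difference map}
For $c\geq1$ put
\begin{align*}
U_c&=\{(D,B)\in C_c\times C_c \mid D,B\text{ disjoint},\ [D-B]=\xi\},\\
\Sigma_c&=\{(D,B)\in U_c \mid D+B\text{ special}\}.
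\end{align*}
The cokernel of the differential of $(D,B)\mapsto[D-B]$ at a disjoint pair is
dual to $\LL(\kappa-D-B)$. So $U_c\setminus\Sigma_c$ is smooth of dimension
$2c-g$, or empty. To treat both problems together, we define a projective
variety $X_c$, an open subset $V_c$ and an integer $\rho_c$ as follows.
\begin{itemize}
\item If $\xi\neq0$, then $X_c$ consists of all $(D,B)\in C_c\times C_c$ with
$[D-B]=\xi$, $V_c=U_c$, and $\rho_c=2c-g$.
\item If $\xi=0$, then $X_c=G^1_c$, $V_c$ consists of the base point free
pencils, and $\rho_c=2c-g-2$.
\end{itemize}
A rational point of $X_c$ represents $\xi$ in degree $c$ in the first case, and
shows that $\gon(\FF)\leq c$ in the second. In the second case, the variety of
ordered pairs of distinct members of a pencil in $V_c$ maps to $U_c$ by a finite
bijection. In both cases, we call $V_c^{\rm sp}$ the closed subset of $V_c$
corresponding to $\Sigma_c$. Its complement is smooth of dimension $\rho_c$, or
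empty.

The \emph{base divisor} of a point of $X_c$ is the greatest common divisor of
the pair, or of the members of the pencil. Let $X_{c,j}$ be the locus where it
has degree $c-j$, for $1\leq j\leq c$. Adding base points gives a finite map
\begin{equation}\label{strata}
V_j\times C_{c-j}\longrightarrow X_{c,j},
\end{equation}
which is bijective on geometric points. Such a map induces an isomorphism on
\'etale cohomology.

Fix a prime $l\neq p$. For a variety $Z$ over $\F_q$, let $H^i_c(Z)$ be the
cohomology with compact support of $Z_K$ with coefficients in $\Ql$, and let
$\Phi$ be the geometric Frobenius. Let $\HH^i(Z)\subset H^i_c(Z)$ be the sum of
the generalized eigenspaces of $\Phi$ whose eigenvalues are algebraic units.
The long exact sequence of a closed subset and its complement remains exact
for $\HH$.

\begin{lemma}\label{unit}
\begin{enumerate}
\item[\rm(i)] $\HH^i(Z)=0$ for $i>\dim Z$.
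\item[\rm(ii)] If $T$ is smooth, projective and geometrically connected, the
projection induces isomorphisms $\HH^i(Z)\simeq\HH^i(Z\times T)$.
\item[\rm(iii)] If $Z$ has no geometrically irreducible subvariety defined over
$\F_q$, then $\sum_i(-1)^i\Tr(\Phi\mid\HH^i(Z))=0$. If $Z$ is also smooth, each
term of this sum vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
By Deligne's integrality theorem \cite[Exp.~XXI, 5.2.2]{sga7}, the eigenvalues on
$H^i_c(Z)$ are algebraic integers, and they are divisible by $q$ when
$i>\dim Z$. This gives (i). For $j>0$, all complex absolute values of an
eigenvalue on $H^j(T)$ equal $q^{j/2}$ \cite{deli}, so it is not a unit. A product
of algebraic integers is a unit only if each factor is one. Thus (ii) follows
from the K\"unneth formula.

For (iii), partition $Z$ into smooth subvarieties over $\F_q$. Their geometric
connected components are irreducible, so $\sigma$ permutes them without fixing
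any. Let $M$ be the order of this permutation. Then $Z$ has no point over
$\F_{q^{1+Mj}}$, for any $j\geq0$. Write $m_\alpha$ for the alternating
multiplicity of an eigenvalue $\alpha$. The trace formula gives
\[
\sum_\beta\Big(\sum_{\alpha^M=\beta}m_\alpha\alpha\Big)\beta^j=0\qquad(j\geq0),
\]
so each inner sum is zero. Summing over the units $\beta$ proves the first
assertion. If $Z$ is smooth, $H^i_c(Z)$ is the direct sum of the cohomology
groups of its geometric components. The subspace $\HH^i(Z)$ can be defined by
any positive power of $\Phi$, so it splits accordingly. As $\Phi$ fixes no
component, its trace is zero.
\end{proof}

\begin{lemma}\label{affine}
We have $H^i_c(V_c)=0$ for $i<\rho_c-1$.
\end{lemma}

\begin{proof}
We use Artin's vanishing theorem in the following form
\cite[4.1.2, 4.1.10]{bbd}. If $Z$ is affine and is locally the zero set of $e$
functions on a smooth variety of pure dimension $n$, then $H^i_c(Z)=0$ for
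$i<n-e$.

The surface $\Omega=\{(x,y)\in C^2\mid x\neq P_0,\ x\neq y\}$ is affine, being the
complement of a relatively ample divisor in a projective family over the affine
curve $C\setminus\{P_0\}$. The set of points of $C^c\times C^c$ with
$(x_i,y_j)\in\Omega$ for all $i,j$ is closed in $\Omega^{c^2}$, hence affine. Its
quotient by the two symmetric groups is affine too. This quotient is the set of
disjoint pairs $(D,B)$ with $P_0\notin D$. The same holds with $P_0\notin B$.

The open part of $U_c$ where $P_0\notin D$ is therefore affine, and it is locally
defined by $g$ equations in $C_c\times C_c$. Its complement is closed in the part
where $P_0\notin B$, so it is affine, and it is locally defined by $g+1$
equations. Hence $H^i_c(U_c)=0$ for $i<2c-g-1$. This settles the case
$\xi\neq0$. If $\xi=0$, then $U_c$ has the cohomology of an $\mathbb A^1$-bundle
over a $\mathbb P^1$-bundle over $V_c$. So $H^i_c(V_c)(-1)$ embeds in
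$H_c^{i+2}(U_c)$, and the result follows.
\end{proof}

\begin{lemma}\label{lefschetz}
If $\rho_a\geq1$, then $\HH^0(X_a)=\Ql$ with trivial action of $\Phi$, and
$\HH^i(X_a)=0$ for $0<i<\rho_a$.
\end{lemma}

\begin{proof}
Adding $P_0$ as a base point embeds $X_{c-1}$ in $X_c\setminus V_c$, and the
inverse image of $X_{c,j}$ is $X_{c-1,j}$. By \eqref{strata} and Lemma
\ref{unit}(ii), this map induces an isomorphism on $\HH^*$ for each stratum. By
the five lemma it induces $\HH^*(X_c\setminus V_c)\simeq\HH^*(X_{c-1})$. We obtain
exact sequences
\[
\HH^i(V_c)\to\HH^i(X_c)\to\HH^i(X_{c-1})\to\HH^{i+1}(V_c).
\]
By Lemma \ref{affine}, the middle arrow is bijective for $i<\rho_c-2=\rho_{c-1}$.
So $\HH^i(X_a)\simeq\HH^i(X_c)$ for $i<\rho_a$ and all $c\geq a$. For large $c$,
the variety $X_c$ is a projective bundle over $C_c$ or a Grassmann bundle over
$\Pic^c(C)$. We conclude by Lemma \ref{unit}(ii).
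\end{proof}

\begin{proposition}\label{criterion}
Suppose that $2a-g\geq4$ and that $\dim\Sigma_c\leq 2a-g-2$ for $1\leq c\leq a$.
Then $X_a$ contains a geometrically irreducible subvariety defined over $\F_q$.
\end{proposition}

\begin{proof}
Put $\rho=\rho_a\geq2$. By hypothesis $\dim V_c^{\rm sp}\leq\rho-2$ for $c\leq a$,
and therefore $\dim V_c\leq\rho-2$ for $c<a$. Let $O=V_a\setminus V_a^{\rm sp}$
and $Z=X_a\setminus O$. The closed set $Z$ is the union of $V_a^{\rm sp}$ and of
the $X_{a,j}$ with $j<a$. Its dimension may be much larger than $\rho$.
Nevertheless, \eqref{strata} and Lemma \ref{unit}(i),(ii) show that
\[
\HH^i(Z)=0\qquad\text{for } i>\rho-2 .
\]
By Lemma \ref{lefschetz} we have $\HH^{\rho-1}(X_a)=0$, so the sequence
\[
0\to\HH^0(O)\to\HH^0(X_a)\to\HH^0(Z)\to\cdots\to\HH^{\rho-2}(Z)
\to\HH^{\rho-1}(O)\to0
\]
is exact. Taking traces, and using Lemma \ref{lefschetz} again, we get
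\[
1=\sum_{i\geq0}(-1)^i\Tr(\Phi\mid\HH^i(Z))
+\sum_{i=0}^{\rho-1}(-1)^i\Tr(\Phi\mid\HH^i(O)).
\]
Suppose that the conclusion fails. By Lemma \ref{unit}(iii) the first sum is
zero. Since $O$ is smooth, so is each term of the second. This is absurd.
\end{proof}

\subsection{Dimension of the special loci}
In this subsection we work over $K$ and assume $p>2g-2$.

\begin{proposition}\label{dimension}
Suppose that $\Sigma_c$ is non-empty, of dimension $m$. Then at least one of the
following holds.
\begin{enumerate}
\item[\rm(a)] $m\leq\max(c/2,\ c-g/3)+1$.
\item[\rm(b)] There are a cover $\pi:C\to C'$ of degree $k\in\{2,3\}$, with $C'$ of
genus $g'$, and divisors $\Delta_0$ on $C$ and $\Delta'$ on $C'$, such that
\[
\xi=[\Delta_0+\pi^*\Delta']\qquad\text{and}\qquad\|\Delta_0\|+kg'\leq 2c-km .
\]
\end{enumerate}
\end{proposition}

We first set up the proof. Note that $c\leq g-1$. Take a component of $\Sigma_c$ of
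dimension $m$, and let $\Lambda$ be a smooth dense subvariety of its image under
$(D,B)\mapsto[B]$. Put $y=\dim\Lambda$. For $\lambda\in\Lambda$ we consider
effective divisors
\[
D\in|\lambda+\xi|,\qquad B\in|\lambda|,\qquad E\in|\kappa-\xi-2\lambda|,
\]
so that $D+B+E\sim\kappa$. After shrinking $\Lambda$, these three systems have
constant dimensions $r,s,t\geq0$ respectively, and their base divisors are given
by morphisms on $\Lambda$. Exchanging $D$ and $B$ if necessary, which replaces
$\xi$ by $-\xi$, we assume $r\geq s$.

For any two letters $A,F$ among $D,B,E$, the pairs $(A,F)$ form a smooth
irreducible subvariety $Y_{AF}$ of a product of symmetric powers. It is the fibre
product of two projective bundles over $\Lambda$. The disjoint pairs in $Y_{DB}$
belong to $\Sigma_c$, so
\[
m=y+r+s .
\]
The classes of $D-B$, $2D+E$ and $2B+E$ are constant. Lemma \ref{tangent} thus
applies to each $Y_{AF}$, and shows that
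\[
\gamma_{AF}:=\ell(A+F)-1-\dim Y_{AF}\geq0 .
\]
By Riemann--Roch, $\ell(D+B)=2c-g+t+2$, $\ell(D+E)=g-c+s$ and
$\ell(B+E)=g-c+r$. Hence
\begin{align}
t&=m-2c+g-1+\gamma_{DB},\label{e1}\\
m+t+\gamma_{DE}&=g-c+2s-1,\label{e2}\\
m+t+\gamma_{BE}&=g-c+2r-1.\label{e3}
\end{align}
The first two relations give
\begin{equation}\label{e4}
2m+\gamma_{DB}+\gamma_{DE}=c+2s .
\end{equation}
We need lower bounds for the numbers $\gamma$ that compensate for the term $2s$.

\begin{lemma}\label{gain}
Let $A,F$ be two of the letters $D,B,E$. Put $u=\dim|A|$ and $v=\dim|F|$.
\begin{enumerate}
\item[\rm(i)] If $u\geq2$ and $|A_\mov|$ is birational onto its image for general
$\lambda$, then $\gamma_{AF}\geq\min(v,u-1)$.
\item[\rm(ii)] Let $\pi:C\to C'$ be a fixed separable cover. If $\LL(A)\subset K(C')$
and $\LL(F)\not\subset K(C')$ for general $\lambda$, then $\gamma_{AF}\geq u$.
\end{enumerate}
\end{lemma}

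\begin{proof}
We may assume $u\geq1$. Take $(A,F)$ general. As $\deg A<p$, the divisor $A_\mov$
is reduced. It is disjoint from $A_\fix+F$. Put $R=\bigoplus_{P\in A_\mov}T_PC$, and
let $\pol:\LL(A+F)\to R$ be the polar part along $A_\mov$. Let $S$ be the space of
Lemma \ref{tangent}, and put $T=\pol(S)$.

The points of $A_\mov$ all have the same coefficient $n_\nu$. So $T$ is the space of
first order motions of $A_\mov$ along $Y_{AF}$. It depends on $(\lambda,A)$ and not on
$F$, because $Y_{AF}$ is smooth over the variety of pairs $(\lambda,A)$. It contains
$\pol\LL(A_\mov)$, the motions within the linear system. Hence $\dim T\geq u$, and $T$
contains a vector $x$ with no zero coordinate.

For general $f\in\LL(F)$, Lemma \ref{tangent} also applies at $(A,F')$, where
$F'=F+(f)$, and we have $f\LL(A+F')=\LL(A+F)$. So $\pol\LL(A+F)$ contains $fT$. By
linearity it contains $UT$, where $U$ is the space of restrictions of $\LL(F)$ to
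$A_\mov$. Therefore
\begin{equation}\label{e5}
\gamma_{AF}=\dim \LL(A+F)/S\geq\dim UT-\dim T .
\end{equation}

(i) The class $\kappa-A-F$ is effective, so (F1) gives
$\ell(\kappa-A-F+A_\mov)>\ell(\kappa-A-F)$. By Riemann--Roch, $\pol$ is not surjective,
and $UT\neq R$. By (F1) again,
\[
\dim U=\ell(F)-\ell(F-A_\mov)\geq\min(v+1,u).
\]
Choose $\dim T$ points of $A_\mov$ whose coordinates are independent on $T$. Choose a
set $J$ of $j=\min(\dim U-1,\ \dim R-\dim T)$ other points. By (F3), some $f_0\in U$
vanishes exactly on $J$, and for each $P\in J$ some $f_P\in U$ vanishes on
$J\setminus\{P\}$ but not at $P$. The space $f_0T$ and the vectors $f_Px$ span a
subspace of $UT$ of dimension $\dim T+j$. Since $UT\neq R$, we have $j=\dim U-1$. Now
\eqref{e5} gives the result.

(ii) Throughout the family, $A_\mov$ is a sum of fibres of $\pi$. So each vector of $T$
is constant on these fibres, once their tangent lines are identified by $d\pi$. Let
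$f\in\LL(F)\setminus K(C')$. As $A$ is general, $f$ is non-constant on each fibre
contained in $A_\mov$. Hence $x'\in T$ and $fx'\in T$ imply $x'=0$. The space $T+fT$
thus has dimension $2\dim T$, and \eqref{e5} gives $\gamma_{AF}\geq\dim T\geq u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
If $s\leq1$, then \eqref{e4} gives $m\leq c/2+1$. Assume from now on that
$r\geq s\geq2$.

\smallskip
\emph{Step 1: the system $|D_\mov|$ is birational for general $\lambda$.}
By Lemma \ref{gain}(i), $\gamma_{DB}\geq s-1$ and $\gamma_{DE}\geq\min(t,s-1)$. If
$t\geq s-1$, then \eqref{e4} gives $m\leq c/2+1$. Otherwise \eqref{e2} gives
$m+2t\leq g-c+2s-1$, while \eqref{e1} gives $t\geq m-2c+g+s-2$. Then
$3m\leq3c-g+3$. In both cases (a) holds.

\smallskip
\emph{Step 2: reduction to a fixed cover.}
When $|D_\mov|$ is not birational, it defines a proper subfield of $K(C)$ of index at
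most $c$. Only finitely many subfields arise in this way. In positive genus this is
(F4). In genus zero, $D_\mov\sim rM$ for a member $M$ of a base point free pencil.
From $\ell(rM)=r+1$ and $r\geq2$ we get $\ell(2M)=3$, so the pencil is isolated by (F2).

If Step 1 does not apply, we may therefore shrink $\Lambda$ and assume that
$\LL(D)\subset K(C')$ for all $\lambda$, where $\pi:C\to C'$ is a fixed separable cover
of degree $k\geq2$. We may also assume that each of the inclusions
$\LL(B)\subset K(C')$ and $\LL(E)\subset K(C')$ holds for all $\lambda$ or for none.
Write $D_\mov=\pi^*D'$, $c'=\deg D'$ and $c_0=\deg D_\fix$. Then $c=kc'+c_0$ and
$\ell(D')=r+1$. Let $g'$ be the genus of $C'$, and let $y'$ be the dimension of the
family of classes $[D']$.

\smallskip
\emph{Step 3: we have $m\leq c_0/2+y'+2r$.}
Let $\lambda$ vary in a component of a general fibre of $\lambda\mapsto[D']$. This
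component has dimension $y_0=y-y'$. On it the class of $D_\fix-B$ is constant, so
$D_\fix$ determines $\lambda$. Lemma \ref{tangent}(i), applied to the pairs
$(D_\fix,B)$, gives $\ell(D_\fix+B)\geq y_0+s+1$. Equivalently,
\[
\ell(\kappa-D_\fix-B)\geq y_0+s+g-c_0-c .
\]
The system $|\kappa-D_\fix-B|$ is non-empty. For $E_1$ in this system, the class of
$2D_\fix+E_1$ is constant and has degree at most $2g-2$. Lemma \ref{tangent}(ii),
applied to the pairs $(D_\fix,E_1)$, gives
\[
g-c+s=\ell(\kappa-B)\geq y_0+\ell(\kappa-D_\fix-B).
\]
The two inequalities yield $y_0\leq c_0/2$. The claim follows, as $s\leq r$.

We always have $y'+r\leq c'$, hence $y'+2r\leq2c'$. So $m\leq c/2$ if $k\geq4$. If $D'$
is special, then (F1) and (F2) on $C'$ give $y'\leq c'-2r$, and again $m\leq c/2$. It
remains to treat the case where $k\in\{2,3\}$ and $D'$ is non-special. Fix a general
pair $(D,B)$, write $D-B=\sum n_\nu P_\nu$, and let $S\subset\LL(D+B)$ be the space of
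dimension $m+1$ given by Lemma \ref{tangent}.

\smallskip
\emph{Step 4: the case $S\subset K(C')$.}
Let $A'$ be the sum of the points of $C'$ above which $\pi$ is unramified and all points
have the same non-zero coefficient in $D-B$. We claim that $S\subset\LL(A')$.

Suppose that $\varphi\in S$, attached to a tangent vector $v$, has a pole at $P_\nu$. As
$\varphi$ comes from $C'$ and has simple poles on $C$, the fibre through $P_\nu$ is
unramified and consists of points $P_\mu$. Moreover
\[
n_\mu\,d(\pi P_\mu)(v)=n_\nu\,d(\pi P_\nu)(v)\neq0 .
\]
The pair being general, $\pi P_\mu=\pi P_\nu$ holds identically in the family. So
$n_\mu\equiv n_\nu \pmod p$. Since $|n_\mu-n_\nu|\leq2c<p$, the two are equal, which
proves the claim.

Now $A'\geq D'$, so $A'$ is non-special and $m\leq\deg A'-g'$. Let $\Delta_0$ be the part
of $D-B$ that does not lie above $A'$. The rest of $D-B$ is a pull-back, and
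$\|\Delta_0\|\leq2c-k\deg A'\leq 2c-k(m+g')$. Thus (b) holds.

\smallskip
\emph{Step 5: the case $S\not\subset K(C')$.}
Put $\mathcal E=\pi_*\OO(D+B)$. Let $\mathcal A$ be the line subbundle of its sections
that lie in $K(C')$, and put $\mathcal Q=\mathcal E/\mathcal A$. As
$\mathcal A\supset\OO(D')$, we have $H^1(\mathcal A)=0$. Let $\overline S\neq0$ be the
image of $S$ in $H^0(\mathcal Q)$. From $\ell(D+B)=h^0(\mathcal A)+h^0(\mathcal Q)$ and
$\dim S\leq h^0(\mathcal A)+\dim\overline S$ we get
\begin{equation}\label{e6}
\gamma_{DB}\geq h^0(\mathcal Q)-\dim\overline S .
\end{equation}

If $\LL(B)\subset K(C')$, write $B_\mov=\pi^*B'$ and put $G'=D'+B'$. Otherwise put $G'=D'$.
The divisor $G'$ is reduced and non-special. Let $x$ be one of its points and $z$ a local
parameter at $x$. The points above $x$ move as a fibre of $\pi$, so each $\varphi\in S$ has
the same polar part at all of them. This means that
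$\varphi\in\mathcal A_x+z\mathcal E_x$. Hence $\overline S\subset H^0(\mathcal Q(-G'))$.

Let $\mathcal Q_1\subset\mathcal Q$ be the subbundle generically generated by
$\overline S$, of rank $e\geq1$, and let $\mathcal E_1$ be its inverse image in
$\mathcal E$. The bundle $\mathcal Q_1$ contains $\OO(G')^{\oplus e}$ with torsion quotient.
So $H^1(\mathcal Q_1)=0$, and $H^1(\mathcal E_1)=0$. A regular differential $\omega$ on $C$
vanishing on $D+B$ defines a homomorphism $\varphi\mapsto\Tr_\pi(\varphi\omega)$ from
$\mathcal E$ to $\Omega^1_{C'}$. By Serre duality it vanishes on $\mathcal E_1$. The trace
pairing is non-degenerate, so these differentials span a space of dimension at most
$k-e-1$ over $K(C')$. This space is non-zero. It follows that
\[
k=3,\qquad e=1,\qquad \LL(E)\subset K(C').
\]
By (F1) for the line bundle $\mathcal Q_1$, we have
$h^0(\mathcal Q_1)\geq\dim\overline S+\ell(G')-1$. Then \eqref{e6} gives
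$\gamma_{DB}\geq\ell(G')-1$.

If $\LL(B)\subset K(C')$, we get $\gamma_{DB}\geq r+s\geq2s$, and \eqref{e4} gives
$m\leq c/2$. Otherwise $\gamma_{DB}\geq r$, and $\gamma_{BE}\geq t$ by Lemma \ref{gain}(ii)
with $(A,F)=(E,B)$. Then \eqref{e3} gives $m+2t\leq g-c+2r-1$ and \eqref{e1} gives
$t\geq m-2c+g+r-1$. So $3m\leq3c-g+1$. In both cases (a) holds.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
For each $g\geq2$ there is a constant $q_0(g)$ with the following property. If $\F_q$ has
characteristic $p>2g-2$ and $q\geq q_0(g)$, then every function field $\FF/\F_q$ of genus
$g$ satisfies
\[
\delta(\FF)\leq\lfloor 2g/3\rfloor+3\qquad\text{and}\qquad
\gon(\FF)\leq\lfloor 2g/3\rfloor+3 .
\]
\end{theorem}

\begin{proof}
Put $a=\lfloor2g/3\rfloor+3$, so that $3a\geq2g+7$. We take $q_0(g)\geq4g^2$. Then $C$ has
a rational point by the Weil bound. It suffices to show that $X_a(\F_q)\neq\emptyset$ for
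every rational class $\xi$ of degree zero.

Suppose first that $\dim\Sigma_c\leq2a-g-2$ for all $c\leq a$. By Proposition
\ref{criterion}, $X_a$ contains a geometrically irreducible subvariety $W$ defined over
$\F_q$. As $C$ and $\xi$ vary, the $X_a$ are fibres of projective morphisms to schemes of
finite type over $\mathbb Z$. They therefore embed in a projective space whose dimension
depends only on $g$, with the sum of the degrees of their geometric components bounded in
terms of $g$. Take a geometric component containing $W$. If it is defined over $\F_q$, it
has a rational point for large $q$, by the Lang--Weil estimate \cite{lawe}. If not, $W$
lies in the intersection of its conjugates. This intersection is defined over $\F_q$, has
smaller dimension, and has bounded total degree by B\'ezout's theorem, so we can repeat the
argument with it. After a bounded number of steps we obtain a rational point, provided $q$
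exceeds a bound depending only on $g$.

Suppose now that $m=\dim\Sigma_c\geq2a-g-1$ for some $c\leq a$. Since $3a\geq2g+7$, we have
$2a-g-1>\max(a/2,a-g/3)+1$. So alternative (b) of Proposition \ref{dimension} holds. With
$n=\|\Delta_0\|$, it gives $n+kg'\leq2a-k(2a-g-1)$, and hence
\begin{equation}\label{small}
n+2g'\leq\frac{2g-8}{3}\ \text{ if }k=2,\qquad
n+3g'\leq\frac{g-19}{3}\ \text{ if }k=3 .
\end{equation}
The cover and the divisor $\Delta_0$ need not be defined over $\F_q$. Proposition
\ref{descent} below shows that \eqref{small} nevertheless yields a rational point of $X_b$
for some $b\leq a$. Adding $(a-b)P_0$ gives one on $X_a$.
\end{proof}

\begin{corollary}
Let $C$ be a smooth, projective, geometrically irreducible curve of genus $g\geq2$ over a
number field $L$. For all but finitely many places $v$, the gonality of $C$ over $L_v$ is at
most $\lfloor2g/3\rfloor+3$.
\end{corollary}

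\begin{proof}
Let $a$ be this bound. After inverting finitely many primes, $C$ has a smooth model, and the
relative scheme $W^1_a$ is a finite union of smooth locally closed subschemes. For almost all
$v$, Theorem \ref{main} gives a point of one of them over the residue field. It lifts to
$L_v$ by Hensel's lemma. For almost all $v$ we also have $C(L_v)\neq\emptyset$, so the lifted
class contains a divisor defined over $L_v$.
\end{proof}

\section{Particular cases: double and triple covers}\label{covers}

\subsection{Descent to $\F_q$}
In this subsection $p>3$, the curve $C$ has a rational point $P_0$, and $G$ is a rational
divisor of degree zero.

\begin{lemma}\label{line}
Let $\psi:C\to C''$ be a cover of degree $e$ defined over $\F_q$, with $C''$ of genus $g''$.
Let $z\in K(C)^*$ be such that the line $K(C'')z$ is stable under $\sigma$. Let $\Delta^+$ be
the smallest effective divisor congruent to $G+(z)$ modulo pull-backs by $\psi$. Then
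$\gon(\FF)\leq e(g''+1)$, and $G$ is equivalent to a difference of rational effective divisors
of degree $\deg\Delta^++eg''$.
\end{lemma}

\begin{proof}
The first assertion holds because $\ell((g''+1)\psi(P_0))\geq2$. By Hilbert's Theorem 90 the
line has a rational generator, so we may assume $z$ rational. Write
$G+(z)=\Delta^++\psi^*\Delta''$. By uniqueness, $\Delta^+$ and $\Delta''$ are rational, and
$e\deg\Delta''=-\deg\Delta^+\leq0$. Put $B''=(g''-\deg\Delta'')\psi(P_0)$. The divisor
$\Delta''+B''$ has degree $g''$, so it is equivalent to a rational effective divisor $D''$.
Then $G\sim(\Delta^++\psi^*D'')-\psi^*B''$.
\end{proof}

\begin{proposition}\label{descent}
Let $\pi:C\to C'$ be a cover over $K$ of degree $k\in\{2,3\}$, with $C'$ of genus $g'$. Suppose
that $G+(z)=\Delta_0+\pi^*\Delta'$ for some $z\in K(C)^*$, and that $n=\|\Delta_0\|$ satisfies
\eqref{small}. Then $\gon(\FF)\leq2g/3$, and $G$ is equivalent to a difference of rational
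effective divisors of degree at most $2g/3$.
\end{proposition}

\begin{proof}
Modulo pull-backs by $\pi$, the divisor $-P$ is congruent to the effective divisor
$\pi^*\pi(P)-P$ of degree $k-1$. Hence, if Lemma \ref{line} applies with $\psi=\pi$, it gives the
bounds $k(g'+1)$ and $(k-1)n+kg'$. Both are at most $2g/3$ by \eqref{small}.

\smallskip
\emph{The case $k=3$.} If $K(C')$ were distinct from its conjugate, the two would generate
$K(C)$, and (F5) would give $g\leq6g'+4$. This contradicts \eqref{small}. So $\pi$ is defined
over $\F_q$. The function $w=z/\sigma z$ has divisor $\Delta_0-\sigma\Delta_0+\pi^*\Gamma$ with
$\deg\Gamma=0$. By Riemann--Roch, $\Gamma$ is equivalent to a difference of effective divisors of
degree $g'$. After multiplication by an element of $K(C')^*$, the function $w$ therefore has degree
at most $n+3g'$. If $w\notin K(C')$, then (F5) gives
\[
g\leq3g'+2(n+3g')\leq3(n+3g')<g .
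\]
So $w\in K(C')$, and Lemma \ref{line} applies with $\psi=\pi$.

\smallskip
\emph{The case $k=2$.} The involution $\iota_1$ of $\pi$ has $N=2g+2-4g'$ fixed points. By
\eqref{small},
\begin{equation}\label{fixed}
N\geq 2n+\frac{2g+22}{3}.
\end{equation}
If $\iota_1$ is defined over $\F_q$, Lemma \ref{invol} gives $z/\sigma z\in K(C')$, and Lemma
\ref{line} applies with $\psi=\pi$. Assume that it is not.

Any two distinct Galois conjugates of $\iota_1$ commute. Indeed, each acts as $-1$ on a subspace of
dimension $2g-2g'$ of $H^1(C_K,\Ql)$. Their product $\theta$ thus fixes a subspace of dimension at
least $2g-4g'$, and $C/\langle\theta\rangle$ has genus at least $g-2g'\geq(g+8)/3$. By the Hurwitz
formula, $\theta$ has order less than $3$.

Three distinct conjugates would now generate a group of order at most $8$. The Hurwitz formula would
give $2g-2\geq-16+3N$, contrary to \eqref{fixed}. So there are exactly two conjugates
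$\iota_1,\iota_2$, and $\sigma$ exchanges them. Let $\pi_i:C\to C^{(i)}$ be their quotient maps. The
quotient $\psi:C\to C''$ by the group of order $4$ that they generate is defined over $\F_q$. Let
$N_3$ be the number of fixed points of $\iota_1\iota_2$. The Hurwitz formula for $\psi$ reads
$8g''+N_3=8g'-2g+2$. With \eqref{small}, this gives
\begin{equation}\label{klein}
4n+N_3+8g''=4(n+2g')-2g+2\leq\frac{2g-26}{3}.
\end{equation}
In particular $4n<N$.

Put $z_1=z$, $z_2=\sigma z$, $\Delta_1=\Delta_0$ and $\Delta_2=\sigma\Delta_0$. By Lemma \ref{invol},
$\sigma^2z/z\in K(C^{(1)})$. So $\sigma$ exchanges the two lines $K(C^{(i)})z_i$. We show that their
intersection is non-zero. Put $h=z_1/z_2$ and $u=h/\iota_2h$. The divisor of $u$ is congruent to
$(1-\iota_2)(\Delta_1-\Delta_2)$ modulo pull-backs by $\pi_1$. Since $4n<N$, Lemma \ref{invol} gives
$u\in K(C^{(1)})$. As $u\cdot\iota_2u=1$, Hilbert's Theorem 90 gives $u=h_1/\iota_2h_1$ with
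$h_1\in K(C^{(1)})^*$. Then $h/h_1\in K(C^{(2)})$, and $z_0=z_1/h_1=z_2h/h_1$ lies on both lines. The
intersection is $K(C'')z_0$, and it is stable under $\sigma$.

We apply Lemma \ref{line} to $\psi$ and $z_0$. The divisor $\Delta^+$ is congruent to $\Delta_i$ modulo
pull-backs by $\pi_i$, for $i=1,2$. We bound its degree on each fibre $\Omega$ of $\psi$. Let $n_\Omega$
be the sum of the absolute values of the coefficients of $\Delta_1$ and of $\Delta_2$ on $\Omega$, so
that $\sum n_\Omega=2n$. Stabilizers are cyclic, so $\Omega$ has four or two points.
\begin{itemize}
\item Suppose that $\Omega$ has four points. They form a cycle whose edges are given alternately by
$\iota_1$ and $\iota_2$. The total variation of the coefficients of $\Delta^+$ around this cycle is at
most $n_\Omega$, and the least coefficient is $0$. So each is at most $n_\Omega/2$, and the degree is at
most $2n_\Omega$.
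\item Suppose that $\Omega$ has two points. The coefficients are $\epsilon$ and $\epsilon+d$, with
$\epsilon\in\{0,1\}$ and $d\geq0$. Some $\iota_i$ exchanges the points, so $d$ is at most the contribution
of $\Delta_i$ to $n_\Omega$. If the other involution $\iota_j$ fixes them, then pull-backs by $\pi_j$ have
even coefficients on $\Omega$, so $\epsilon$ is at most the contribution of $\Delta_j$. The degree is then
at most $2n_\Omega$. Otherwise both points are fixed by $\iota_1\iota_2$, and the degree is at most
$n_\Omega+2$.
\end{itemize}
Thus $\deg\Delta^+\leq4n+N_3$. By \eqref{klein}, both $\deg\Delta^++4g''$ and $4(g''+1)$ are at most $2g/3$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The hyperelliptic case}
The next result holds in every characteristic. It covers all finite fields once $g\geq16$.

\begin{theorem}\label{hyper}
Let $\FF/\F_q$ be hyperelliptic of genus $g\geq2$, with $q^{g/3}\geq2g+5$. There is a rational divisor $G$ of
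degree zero such that $G+B$ has dimension zero for every rational effective divisor $B$ of degree less than
$2g/3$. In other words, $\delta(\FF)\geq\lceil2g/3\rceil$.
\end{theorem}

\begin{proof}
Let $x:C\to\mathbb P^1$ be the double cover, $\iota$ its involution and $H$ the divisor of poles of $x$. Put
$b=\lceil2g/3\rceil-1$, and let $n$ be the even one of $b+1$ and $b+2$.

At most $4q^{n/2}$ points of $C(\F_{q^n})$ have an image of degree less than $n$ in $\mathbb P^1$, and at most
$2g+2$ are ramified. Since $q^{n/2}\geq2g+5$, the Weil bound shows that there is a point of neither kind. It
defines a place $Q$ of degree $n$ with $\iota Q\neq Q$. Put $G=Q-\frac n2H$.

Suppose that $G+B\sim D$, where $B$ and $D$ are rational and effective of degree $b'\leq b$. Then
\[
D+\iota B+\iota Q\sim jH,\qquad j=b'+n/2 .
\]
We have $2j\leq3b+2\leq2g+1$, so $j\leq g$. For such $j$, the space $\LL(jH)$ is spanned by $1,x,\dots,x^j$, and
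every member of $|jH|$ is invariant under $\iota$. The place $Q$ must therefore occur in $D$ or in $\iota B$. This
is impossible, because $\deg Q>b'$.
\end{proof}

\begin{corollary}\label{sharp}
If $p>2g-2$ and $q$ is large enough in terms of $g$, then
\[
\left\lceil\frac{2g}{3}\right\rceil\leq\max_{\FF}\delta(\FF)\leq\left\lfloor\frac{2g}{3}\right\rfloor+3,
\]
the maximum being taken over the function fields of genus $g$ over $\F_q$.
\end{corollary}

\section{Comparison with earlier results}\label{compare}

The counting arguments of \cite{balb,brr} show that a class of degree $g-k$ is effective with small probability. The
number of pairs of effective divisors of degree $b$ is about $q^{2b}$, and it passes the class number at $b=g/2$.
Theorem \ref{hyper} shows that some classes are missed well beyond this point, and Corollary \ref{sharp} says how far
beyond.

For $g\geq10$ we have $\lfloor2g/3\rfloor+3<g$. Over the fields of Theorem \ref{main} there is then no curve of genus
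$g$ and gonality $g$, which answers the question of \cite{fgh} for these fields. General curves have gonality at least
$\lfloor(g+3)/2\rfloor$, so the best constant for the gonality lies between $1/2$ and $2/3$. We have not determined it.

Several steps of the proof have antecedents. Lemma \ref{lefschetz} is a version, for unit eigenvalues, of the
connectedness theorem of Fulton and Lazarsfeld \cite{fula} and of Debarre's Lefschetz theorem for degeneracy loci
\cite{deba}. Existence statements have been drawn from one part of the Frobenius spectrum by Esnault \cite{esna}, and in
the $p$-rank argument of \cite[\S4]{brr}. Koll\'ar \cite{koll} found geometrically irreducible subvarieties in
degenerations of Fano varieties. Proposition \ref{dimension} belongs to the line of the theorems of Martens, Mumford and
Keem \cite[Ch.~IV, \S5]{acgh}. Lemma \ref{tangent} is the usual infinitesimal form of Abel's theorem, and Lemma
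\ref{gain}(i) adapts Castelnuovo's general position argument.

The hypothesis $p>2g-2$ is needed for Proposition \ref{dimension}, whereas Proposition \ref{criterion} holds in every
characteristic. The hypothesis $q\geq q_0(g)$ is used only to find rational points on $C$ and on geometrically
irreducible varieties. We do not know whether Theorem \ref{main} remains true without these hypotheses.

\end{document}
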